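\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sn}{\mathrm{S}}
\newcommand{\An}{\mathrm{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\GamL}{\Gamma L}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}

\title{The optimal bound for the least defect of a block}
\author{Claude}
\date{Autonomous unpublished manuscript}

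\begin{document}
\maketitle

\begin{abstract}
Let $p\ge5$ be prime, and let $G$ be a finite group with $O_p(G)=1$ and Sylow $p$-subgroups of order $p^n>1$. We prove that $G$ has a $p$-block of defect at most $(pn-1)/(2p-1)$, and that for every $n$ this is best possible up to an additive term of order $\log n$. This determines the optimal constant, over all finite groups, in the small defect problem of Espuelas and Navarro. The main step is a theorem on vector stabilisers in arbitrary finite linear groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $p$ a prime, with $|G|_p=p^n$. The \emph{defect} of a $p$-block of $G$ is the least $d$ such that $p^{n-d}$ divides the degree of each irreducible character in the block. We write $d(G)$ for the least defect of a $p$-block of $G$. Every defect group contains $O_p(G)$, so we suppose that $O_p(G)=1$, and ask how large $d(G)$ can then be.

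Let $p\ge 5$. Granville and Ono~\cite{GO}, completing work of Michler and Willems, proved that $d(G)=0$ for all non-abelian simple groups, but there are soluble groups with $d(G)>0$. In 1992, Espuelas and Navarro~\cite{EN} showed that $d(G)\le n/2$ when $|G|$ is odd, and asked whether this holds for every finite group. Since then, the problem has been to find a constant $\alpha$, as small as possible, for which $d(G)\le\alpha n$. Yang~\cite{Yang} obtained $\alpha=3/5$ for soluble groups, and the smallest value that we have found in the literature for arbitrary groups is $\alpha=13/15$, due to Yang and Qian~\cite[Theorem B]{YQ}. Our main theorem determines the optimal $\alpha$ for each $p\geq 5$.

\begin{theorem}\label{thm:main}
Let $p\ge5$ be prime, and let $G$ be a finite group with $O_p(G)=1$ and $|G|_p=p^n>1$. Then
\[
d(G)\le\frac{pn-1}{2p-1}.
\]
Furthermore, there is a constant $c_p$ such that for every $n\ge2$ some such group $G$ satisfies $d(G)\ge\frac{pn}{2p-1}-c_p\log n$.
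\end{theorem}

Thus the optimal constant is $p/(2p-1)$. It is at most $5/9$, so improves on Yang's even for soluble groups, but it always exceeds the value $1/2$ proposed in~\cite{EN}. For $p=2$ no constant below $1$ is possible, as $\mathrm{M}_{24}$ has only one $2$-block. We do not settle the case $p=3$.

Bessenrodt and Yang~\cite{BY} bounded $|G:O_p(G)|_p$ in terms of Brauer character degrees and of $p$-regular class sizes, and pointed out the relevance of blocks of small defect. By applying Theorem~\ref{thm:main} to $G/O_p(G)$, and taking a Brauer character and a defect class of the resulting block, we obtain the following.

\begin{corollary}
Let $p\ge5$ and let $G$ be a finite group. Let $p^a$ be the largest power of $p$ that divides the degree of an irreducible $p$-Brauer character of $G$, or the largest that divides the size of a $p$-regular class of $G$. Then $|G:O_p(G)|_p\le p^{(2+1/(p-1))a}$.
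\end{corollary}

We deduce the upper bound in Theorem~\ref{thm:main} from a result on linear groups, which assumes neither solubility nor complete reducibility. Throughout the paper, $\nu(X)$ denotes $\log_p|X|_p$ and $\nu(X:Y)$ denotes $\log_p|X:Y|_p$.

\begin{theorem}\label{thm:orbit}
Let $p\ge5$, let $V$ be a finite vector space of characteristic other than $p$, and let $X\le\GL(V)$ with $O_p(X)\ne1$. Then there exist $v\in V$ and a subnormal subgroup $Y$ of $X_v$ such that $O_p(Y)=1$ and
\begin{equation}\label{eq:good}
(2p-1)\,\nu(X:X_v)>(p-1)\,\nu(X:Y).
\end{equation}
\end{theorem}

Part of our argument resembles the treatment of imprimitive linear groups by Brenner, del Valle and Roney-Dougal~\cite{BdVRD}. They build an irredundant base one summand at a time, so that each summand makes its own contribution \cite[Lemma 2.10]{BdVRD}. We do this along an irredundant set of $l$ summands for a normal $p$-subgroup. Each summand contributes a surplus of at least $1$ to~\eqref{eq:good}, whilst the group permuting them costs at most $l-1$. Our extremal groups use the same idea as their counterexample to a conjecture of Seress \cite[Theorem 1.4]{BdVRD}: they are wreath products of one-dimensional semilinear groups, in which the summands admit too few types to break the symmetry of the top group. We use the classification of finite simple groups, and in particular Lee's classification of regular orbits~\cite{Lee}.

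Theorem~\ref{thm:orbit} is proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:main} in Section~\ref{sec:blocks}.

\section{Vector stabilisers in linear groups}\label{sec:linear}

From now on $p\ge5$, all groups are finite, and in this section $V$ is a finite vector space of characteristic $r\neq p$. Subsection~\ref{sub:imprim} deals with groups that permute the summands of a direct sum, and Subsection~\ref{sub:lines} with normalisers of absolutely irreducible groups. We combine these in Subsection~\ref{sub:proof} to prove Theorem~\ref{thm:orbit}.

Let $X$ act linearly on $V$. We call $(v,Y)$ a \emph{good pair} for $X$ if $Y$ is subnormal in $X_v$, $O_p(Y)=1$ and \eqref{eq:good} holds. Notice that this forces $v\ne0$. We shall use two elementary facts without comment. First, if $A$ is subnormal in $B$ and $H\le B$, then $\nu(B:H)\ge\nu(A:A\cap H)$. Second, $(p-1)\nu(\Sn_l)\le l-1$ for all $l\ge1$.

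\begin{lemma}\label{lem:lift}
Let $H\le X$ stabilise a subspace $V_0$ of $V$, with $X_v\le H$ for all non-zero $v\in V_0$, and let $C$ be the kernel of $H$ on $V_0$. If $O_p(C)=1$ and $H/C$ has a good pair on $V_0$, then $X$ has a good pair on $V$.
\end{lemma}

\begin{proof}
Let $(v,Y/C)$ be good for $H/C$. Then $Y$ is subnormal in $H_v=X_v$ and $O_p(Y)=1$. Replacing $H$ by $X$ adds $(2p-1)\nu(X:H)$ to the left side of \eqref{eq:good}, and only $(p-1)\nu(X:H)$ to the right.
\end{proof}

\subsection{Irredundant sets of summands}\label{sub:imprim}

\begin{proposition}\label{prop:imprim}
Let $X\le\GL(V)$ with $O_p(X)\ne1$, and suppose that Theorem~\ref{thm:orbit} holds for all spaces smaller than $V$. Suppose that $X$ permutes the summands of $V=W_1\oplus\dots\oplus W_k$, where $k\ge2$ and each $W_j\neq 0$, and that the kernel $K$ of this permutation action satisfies $C_X(K)\le K$. Then $X$ has a good pair.
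\end{proposition}

\begin{proof}
Let $Q=O_p(K)$. If $Q=1$ then $O_p(X)$ centralises $K$, so lies in $K$, a contradiction. Hence $Q\neq1$. Choose a minimal set of summands on whose sum $Q$ is faithful, say $W_1,\dots,W_l$, where $l\ge1$. By minimality, for each $j\le l$ the subgroup $Q_j$ of $Q$ that acts trivially on all $W_i$ with $j\ne i\le l$ is non-trivial, and it is faithful on $W_j$. Let $H$ be the stabiliser in $X$ of the set $\{W_1,\dots,W_l\}$, and let $J\unlhd H$ be the subgroup that stabilises each of its members. Then $K\le J$ and each $Q_j\unlhd J$.

Let $C$ be the kernel of $J$ on $W_1\oplus\dots\oplus W_l$. Then $[O_p(C),K]\le O_p(C)\cap K\le Q\cap C=1$. Hence $O_p(C)\le C_X(K)\le K$, and so $O_p(C)=1$.

We now construct non-zero vectors $w_i\in W_i$ and subgroups $J=J_0,J_1,\dots,J_l$ such that, for $0\le i\le l$:
\begin{enumerate}
\item[(a)] $J_i$ is subnormal in the pointwise stabiliser $J_{(w_1,\dots,w_i)}$, and contains $Q_{i+1},\dots,Q_l$;
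\item[(b)] $O_p(J_i)$ is faithful on $W_{i+1}\oplus\dots\oplus W_l$;
\item[(c)] $(2p-1)\,\nu(J:J_{(w_1,\dots,w_i)})\ge(p-1)\,\nu(J:J_i)+i$.
\end{enumerate}
These hold for $i=0$. Suppose that they hold for some $i<l$, and let $C_i$ be the kernel of $J_i$ on $W_{i+1}$. The image of $Q_{i+1}$ shows that $O_p(J_i/C_i)\ne1$, so $J_i/C_i$ has a good pair $(w_{i+1},J_{i+1}/C_i)$ on $W_{i+1}$. Since $Q_j\le C_i$ for $j>i+1$, (a) holds for $i+1$. Next, $O_p(J_{i+1})$ lies in $C_i$, so lies in $O_p(C_i)\le O_p(J_i)$, and (b) follows. Finally, as $J_i$ is subnormal in $J_{(w_1,\dots,w_i)}$,
\[
(2p-1)\,\nu(J_{(w_1,\dots,w_i)}:J_{(w_1,\dots,w_{i+1})})\ge(2p-1)\,\nu(J_i:(J_i)_{w_{i+1}})\ge(p-1)\,\nu(J_i:J_{i+1})+1,
\]
which gives (c).

Let $v=w_1+\dots+w_l$. Since each $w_i\ne0$, we have $X_v\le H$, and so $J_v\unlhd X_v$. Hence $J_l$ is subnormal in $X_v$, and $O_p(J_l)=1$ by (b). Using (c) and $(p-1)\nu(H:J)\le l-1$, we conclude that
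\[
(2p-1)\,\nu(X:X_v)\ge(2p-1)\,\nu(X:H)+(p-1)\,\nu(J:J_l)+l>(p-1)\,\nu(X:J_l).\qedhere
\]
\end{proof}

\subsection{Normalisers of absolutely irreducible groups}\label{sub:lines}

In this subsection $F$ is a field of characteristic $r$ and order $q\equiv1\pmod p$. Thus $q\ge8$, and $q\ge11$ if $p=5$ or $r$ is odd. Let $U$ be an $F$-space of dimension $m\ge2$, let $N\le\GL(U)$ be absolutely irreducible, and let $\Gamma$ be the normaliser of $N$ in $\GL(U)$. Bars denote images in $\PGL(U)$, and a \emph{line} is a one-dimensional subspace of $U$.

We call a line $x$ \emph{clean} if $\bar N_x$ normalises no non-trivial $p$-subgroup of $\bar\Gamma_x$. Our aim is to show that clean lines usually exist. One tool is the following standard count (compare~\cite{HLS}), in which $i_p$ denotes the number of elements of order $p$ in $\bar\Gamma$.

\begin{lemma}\label{lem:count}
Let $s>0$. Suppose that whenever $g\in\Gamma$ and $\bar g$ has order $p$, each eigenspace of $g$ has codimension at least $s$. If $\frac{p}{p-1}\,i_p\le q^s$, then there is a clean line.
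\end{lemma}

\begin{proof}
The lines fixed by a subgroup of order $p$ of $\bar\Gamma$ lie in at most $p$ eigenspaces. So at most $\frac{p}{p-1}i_p(q^{m-s}-1)<q^m-1$ non-zero vectors span a line whose stabiliser in $\bar\Gamma$ has order divisible by $p$.
\end{proof}

For a prime $t$, a $t$-group has \emph{extraspecial type} if it is extraspecial, of exponent $t$ when $t$ is odd, or is a central product $C_4\circ2^{1+2a}$. If $N$ is such a group with $|\bar N|=t^{2a}$, then $m=t^a$, the group $\bar N$ is a symplectic space over $\F_t$, and $\bar\Gamma/\bar N$ acts faithfully on $\bar N$ as a subgroup of $\Sp_{2a}(t)$.

\begin{proposition}\label{prop:extra}
If $N$ has extraspecial type, then there is a clean line.
\end{proposition}

\begin{proof}
First let $t\ne p$. There is an elementary abelian subgroup $B$ of $N$ such that $\bar B$ is totally isotropic, of dimension $a$ if $t$ is odd and at least $a-1$ if $t=2$. Since $Z(N)$ is scalar, $F$ contains the $t$th roots of unity, so $B$ fixes a line $x$. Let $R\le\bar\Gamma_x$ be a $p$-group normalised by $\bar N_x$. As $\bar N_x$ is a normal $t$-subgroup of $\bar\Gamma_x$, it commutes with $R$. Hence $R$ centralises $\bar B$, and dually $\bar N/\bar B^\perp$. It also centralises $\bar B^\perp/\bar B$, which has order at most $4$. By coprimality $R$ centralises $\bar N$, so $R=1$.

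Now let $t=p$. Let $g\in\Gamma$ have an eigenvector, with $\bar g$ of order $p$. After scaling we may assume that $g^p=1$. Let $\chi$ be the Brauer character of $U$, and let $1\neq h\in\langle g\rangle$. If $\bar h\in\bar N$ then $\chi(h)=0$. Otherwise, coset representatives for $Z(N)$ in $N$ form a basis of $\End_F(U)$ that $h$ permutes up to scalars, so $|\chi(h)|^2\le|C_{\bar N}(h)|\le m^2/p$. Therefore each eigenspace of $g$ has dimension at most
\[
\frac mp\Bigl(1+\frac{p-1}{\sqrt p}\Bigr)<0.56\,m .
\]
We may thus take $s$ to be the least integer greater than $0.44p^a$. The group $\Sp_{2a}(p)$ has $p^{2a^2}$ unipotent elements, so $i_p\le p^{2a(a+1)}$. If $(p,a)\ne(5,1)$ then $s\ge2a(a+1)$, and Lemma~\ref{lem:count} applies because $q\ge p+1$. If $(p,a)=(5,1)$ then $s=3$, and it applies because $\frac54\cdot5^4<11^3$.
\end{proof}

\begin{proposition}\label{prop:tensor}
If $N$ is a central product of $e\ge p$ quasisimple groups, and $U$ is a tensor product of absolutely irreducible modules for them, all of the same dimension $c$, then there is a clean line.
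\end{proposition}

\begin{proof}
Here $c\ge2$ and $\bar\Gamma\le\PGL_c(q)\wr\Sn_e$. Let $\bar g$ have order $p$. If $\bar g$ is in the base group, then $g$ is non-scalar on some tensor factor, so its eigenspaces have codimension at least $c^{e-1}$. Otherwise $g$ is conjugate to $\rho\otimes h$, where $\rho$ is the cyclic shift of $p$ factors. The eigenspaces of $\rho$ have dimension at most $c+(c^p-c)/p\le c^p/2$, so those of $g$ have codimension at least $c^e/2\ge c^{e-1}$.

We apply Lemma~\ref{lem:count} with $s=c^{e-1}$. We have $i_p<e!\,q^{e(c^2-1)}$, which suffices unless $(c,e)=(2,5)$. In that case $p=5$, and $\PGL_2(q)$ has $1+2q(q+1)<3q^2$ elements of order dividing $5$. So $i_p<243q^{10}+24q^{12}<q^{15}$, whilst $s=16$.
\end{proof}

For the rest of this subsection $N$ is quasisimple, and $S=\bar N$, so that $S\le\bar\Gamma\le\Aut(S)$. We need the following consequence of Lee's theorem \cite[Corollary 1.2]{Lee}, which incorporates the coprime case due to Goodwin and to K\"ohler and Pahlings~\cite{KP}.

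\begin{lemma}\label{lem:lee}
Let $S$ be of Lie type in characteristic other than $r$, and suppose that $p^2$ divides $|S|$ or $p$ divides $|\Out(S)|$. If $S\not\cong\Omega_8^+(2)$, then $\Gamma$ has a regular orbit on $U$.
\end{lemma}

Indeed, apart from $\Omega_8^+(2)$, the only groups in Lee's table of exceptions that meet the divisibility condition for some $p\ge5$ are $\PSL_2(25)$, $\PSU_3(4)$, $\PSU_3(5)$, $\mathrm{PSp}_4(7)$ and $G_2(4)$, and these occur only with $q\le7$.

\begin{proposition}\label{prop:quasi}
Suppose that $p^2$ divides $|S|$ or $p$ divides $|\Out(S)|$. If $S\not\cong\mathrm J_2$, then there is a clean line.
\end{proposition}

\begin{proof}
We begin with six individual groups. For each of them $\Out(S)$ is a $p'$-group, and $p=5$, except that $p=7$ is also possible for $\mathrm{Co}_1$. The following table, taken from~\cite{Atlas,GLS}, gives an elementary abelian $t$-subgroup $\bar B$ of $S$, and the largest $t$-part of $|C_S(g)|$ for $g$ of order $p$.
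\[
\begin{array}{c|cccccc}
S&{}^2F_4(2)'&\Omega_8^+(2)&\mathrm{Suz}&\mathrm{Co}_3&\mathrm{Co}_2&\mathrm{Co}_1\\ \hline
\bar B&2^5&3^4&3^5&3^5&3^4&3^6\\
\max|C_S(g)|_t&2&3&9&3&3&27
\end{array}
\]
In each case $\bar B$ is the image of an elementary abelian subgroup $B$ of $N$. For $S\not\cong\mathrm{Suz}$ this is because the Schur multiplier has order prime to $t$. For $\mathrm{Suz}$, the normaliser of $\bar B$ acts irreducibly on it and its rank is odd, so the commutator and cubing maps on its preimage in $3.\mathrm{Suz}$ are trivial.

A subgroup $B_0$ of index at most $t$ in $B$, namely the kernel of an irreducible $FB$-submodule of $U$, fixes a non-zero vector $u$. Suppose that $\bar B_0$ normalises a $p$-subgroup $R\ne1$ of $S$. By considering an irreducible submodule of $\Omega_1(Z(R))$, we see that a subgroup of index at most $t$ in $\bar B_0$ centralises an element $g$ of order $p$. Then $|C_S(g)|_t\ge|\bar B|/t^2$, contrary to the table. So $Fu$ is clean.

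\smallskip
Next, let $S$ be any other group of Lie type. If its characteristic is not $r$, then Lemma~\ref{lem:lee} gives a line with trivial stabiliser in $\bar\Gamma$. If its characteristic is $r$, then a Borel subgroup fixes a highest weight line $x$, so $S_x$ is a proper parabolic subgroup. A $p$-subgroup of $\bar\Gamma_x$ that is normalised by $S_x$ commutes with $O_r(S_x)\unlhd\bar\Gamma_x$. But the centraliser of $O_r(S_x)$ in $\Aut(S)$ is an $r$-group \cite[Theorem 2.6.5]{GLS}, so $x$ is clean.

\smallskip
Now let $S$ be any other sporadic group, so that $p^2$ divides $|S|$. For each $g\in S$ of order $p$, two conjugates of $g$ generate $S$ \cite[Theorem 1.3]{FMOW}. They have no common eigenvector, so we may take $s=\lceil m/2\rceil$. By~\cite{Jansen}, $m$ is at least $20$, $21$, $28$, $27$, $50$ and $45$ for $\mathrm{HS}$, $\mathrm{McL}$, $\mathrm{Ru}$, $\mathrm{Fi}_{22}$, $\mathrm{He}$ and $\mathrm{O'N}$, respectively, and $p=5$ for the first four of these. For the Monster $m\ge196882$, and for the remaining groups $m\ge111$ and $|S|<10^{34}$. In all cases $\frac54|S|\le q^s$, so Lemma~\ref{lem:count} applies.

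\smallskip
Finally, let $S=\An_k$, so that $k\ge2p$. Suppose first that $N=\An_k$. Let $B$ be a product of $\lfloor k/4\rfloor$ Klein four-groups, acting regularly on disjoint sets of four points. Then $B$ fixes a line $x$. If $B$ normalises a non-trivial $p$-subgroup of $\Sn_k$, then it normalises some $\langle g\rangle$ of order $p$. Each of the four-groups then contains an involution commuting with $g$. So $g$ preserves each of the sets of four points, and hence fixes it pointwise. Thus $g$ moves at most three points, which is absurd, and so $x$ is clean.

Otherwise $N=2.\An_k$ and $r$ is odd. Write an element $g\in N$ of order $p$ as $g_1g_2$, where $g_1$ has order $p$ and lifts a $p$-cycle, and $g_2$ centralises the subgroup $2.\An_p$ with the same support as $g_1$. This subgroup is generated by two conjugates of $g_1$, and fixes no line. So, within each eigenspace of $g_2$, an eigenspace of $g_1$ has at most half the dimension, and we may take $s=m/2$. By \cite[Theorem A]{KT}, $m\ge2^{\lfloor(k-3)/2\rfloor}$, and $m\ge2^{\lfloor(k-2)/2\rfloor}$ if $r\nmid k$. If $k\le12$ then $p=5\neq r$, so $m\ge16$, whilst $i_p<5\cdot10^6$. If $k\ge13$ then $k!\le11^{m/2}$. In both cases Lemma~\ref{lem:count} applies.
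\end{proof}

For the excluded group, a weaker conclusion will suffice.

\begin{lemma}\label{lem:j2}
If $S\cong\mathrm J_2$ and $p=5$, then there is a line $x$ such that $5$ divides $|S:S_x|$.
\end{lemma}

\begin{proof}
A Sylow $5$-subgroup $P\cong5^2$ of $N$ is diagonalisable. By~\cite{Atlas}, its normaliser induces on it a fixed-point-free cyclic group of order $6$, so $P$ has at least six distinct weights on $U$. Also, $P$ contains an element $g$ with $|C_S(\bar g)|=50$, and $P$ is the only Sylow $5$-subgroup containing $g$. Two of the weights agree on $g$, and the sum of corresponding weight vectors spans a line $x$ that is fixed by $g$ but not by $P$. So a Sylow $5$-subgroup of $N_x$ containing $g$ has order $5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}\label{sub:proof}

We require one further base case.

\begin{lemma}\label{lem:semilinear}
Let $X\le\GamL_1(q)$, and suppose that $p$ divides the order of $A=X\cap\F_q^*$. Then $X$ has a good pair on $\F_q$.
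\end{lemma}

\begin{proof}
Let $a=\nu(A)\ge1$. For $v\ne0$ we have $X_v\cap A=1$, so $\nu(X:X_v)\ge a$ and $X_v$ embeds in the cyclic group $X/A$. It suffices to find $v\ne0$ with $\nu(X_v)\le a$, since then $(v,1)$ is good.

We may therefore assume that $X/A$ has an element of order $p^{a+1}$. This coset consists of the maps $y\mapsto\alpha\beta y^\psi$ with $\alpha\in A$, for some $\beta\in\F_q^*$ and some field automorphism $\psi$ of order $p^{a+1}$. One of these maps fixes $v$ if and only if $v^\psi/v\in\beta^{-1}A$. Write $q=q_0^{p^{a+1}}$, and note that $q_0\equiv q\equiv1\pmod p$. The elements $v^\psi/v$ form a group of order $(q-1)/(q_0-1)$. This is divisible by $p^{a+1}$, so the group is not contained in a coset of $A$. Hence some $v$ is fixed by none of the maps, and $\nu(X_v)\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Regard $V$ as an $\F_r$-space, and take a counterexample with first $|V|$ and then $|X|$ minimal. A good pair for $O^{p'}(X)$ is good for $X$, so $X=O^{p'}(X)$.

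Suppose that $V$ has a proper non-zero submodule $V_0$, and let $C$ be the kernel of $X$ on $V_0$. If $O_p(C)=1$ then $O_p(X/C)\neq1$, and minimality and Lemma~\ref{lem:lift} give a good pair. Otherwise Proposition~\ref{prop:imprim} applies to $V=C_V(O_p(C))\oplus[V,O_p(C)]$, with $K=X$. Hence $V$ is irreducible. If some $L\unlhd X$ has more than one homogeneous component on $V$, then Proposition~\ref{prop:imprim} applies to these components, because $C_X(K)\le C_X(L)\le K$. So every normal subgroup of $X$ is homogeneous, and every abelian normal subgroup is cyclic.

It follows that $Z=\Omega_1(Z(O_p(X)))$ has order $p$ and fixes no non-zero vector. Since $X=O^{p'}(X)$, both $Z$ and all cyclic normal $2$-subgroups of $X$ are central.

If the generalised Fitting subgroup of $X$ is abelian, then it is self-centralising, so it is the group of scalars in a one-dimensional semilinear structure on $V$ (see \cite[Section 2]{MW}), and Lemma~\ref{lem:semilinear} applies. So $X$ has either a component or a non-abelian normal subgroup of prime power order. In the first case, let $N$ be the product of the $e$ conjugates of a component. As $X=O^{p'}(X)$, either $e=1$ or $e\ge p$. In the second case, P.~Hall's theorem on groups whose characteristic abelian subgroups are cyclic (see \cite[Section 1]{MW}) gives a normal subgroup $N$ of $X$ of extraspecial type.

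The $\F_r$-span of $NZ$ in $\End(V)$ is a simple algebra. Its centre $F$ contains $Z$, so $q=|F|\equiv1\pmod p$. Thus $V=U\otimes_FW$, where $N$ acts faithfully and absolutely irreducibly on $U$ and trivially on $W$, and each element of $X$ is a tensor product of semilinear maps on $U$ and $W$. We are now in the setting of Subsection~\ref{sub:lines}.

We claim that no line $x=Fu$ of $U$ is clean. Suppose otherwise, and let $H$ be the stabiliser in $X$ of $V_0=u\otimes W$. Distinct images of $V_0$ under $X$ meet trivially, so $X_v\le H$ for all non-zero $v\in V_0$. Each element of the kernel $C$ of $H$ on $V_0$ is $F$-linear, and has the form $g\otimes1$ with $g\in\Gamma_u$. Hence $O_p(C)$ embeds in $\bar\Gamma_x$, and its image is normalised by $\bar N_x$, as $N_x\le H$. Therefore $O_p(C)=1$. The image of $Z$ shows that $O_p(H/C)\ne1$, so minimality and Lemma~\ref{lem:lift} give a good pair. This proves the claim.

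By Propositions~\ref{prop:extra}, \ref{prop:tensor} and~\ref{prop:quasi}, the group $N$ is quasisimple, $\Out(S)$ is a $p'$-group, and either $\nu(S)\le1$ or $(S,p)=(\mathrm J_2,5)$. Since $X=O^{p'}(X)$, we deduce that $X=ND$, where $D=C_X(N)$. Here $Z\le D\le\GL(W)$ and $X/D\cong S$.

Suppose that $\nu(S)\le1$. Choose any non-zero $w_1\in W$, and let $E=D_{w_1}$. Then $\nu(D:E)\ge1$, because $Z\cap E=1$. There exist $w_2\in W$ and a subnormal subgroup $Y$ of $E_{w_2}$ with $O_p(Y)=1$ and
\[
(2p-1)\,\nu(E:E_{w_2})\ge(p-1)\,\nu(E:Y).
\]
This holds by minimality if $O_p(E)\neq1$, and otherwise we take $w_2=0$ and $Y=E$. Let $v=u_1\otimes w_1+u_2\otimes w_2$, with $u_1,u_2\in U$ linearly independent. Then $E_{w_2}=D_v\unlhd X_v$, and
\[
(2p-1)\,\nu(X:X_v)\ge(2p-1)\,\nu(D:D_v)\ge p\,\nu(D:E)+(p-1)\,\nu(D:Y)>(p-1)\,\nu(X:Y).
\]
So $(v,Y)$ is good.

Finally, suppose that $(S,p)=(\mathrm J_2,5)$, so that $\nu(X:D)=2$. Let $x=Fu$ be as in Lemma~\ref{lem:j2}, let $(w,Y)$ be a good pair for $D$ on $W$, and let $v=u\otimes w$. Then $D_w\unlhd X_v\le N_xD$, so $\nu(X:X_v)\ge1+\nu(D:D_w)$. Hence
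\[
(2p-1)\,\nu(X:X_v)>2p-1+(p-1)\,\nu(D:Y)>(p-1)\,\nu(X:Y),
\]
and again $(v,Y)$ is good. This contradiction completes the proof.
\end{proof}

\section{Blocks of small defect}\label{sec:blocks}

In this section we prove Theorem~\ref{thm:main}, starting with the upper bound. All blocks are $p$-blocks, and we set $\kappa=p/(2p-1)$. Clearly $d(G_1\times G_2)=d(G_1)+d(G_2)$. Parts (i) and (ii) of the next lemma are contained in \cite[Theorem 15.1]{Alperin}, and part (iii) follows from the Fong--Reynolds theorem \cite[Theorem 9.14]{Navarro} and Gallagher's correspondence.

\begin{lemma}\label{lem:blocks}
Let $N\unlhd G$, and let $b$ be a block of $N$ with defect group $D$ and stabiliser $G_b$.
\begin{enumerate}
\item[(i)] Each block of $G$ covering $b$ has defect at most $\nu(D)+\nu(G:N)$. Hence $d(G)\le d(Y)+\nu(G:Y)$ for every subnormal subgroup $Y$ of $G$.
\item[(ii)] If $C_G(D)\le N$, then a unique block of $G$ covers $b$, and its defect is $\nu(D)+\nu(G_b:N)$.
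\item[(iii)] Let $N$ be a $p'$-group, let $\theta\in\Irr(N)$, and let $G_\theta\le H\le G$. Then the blocks of $G$ over $\theta$ have the same defects as the blocks of $H$ over $\theta$. If $\theta$ extends to $G_\theta$, then these are the defects of the blocks of $G_\theta/N$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:simple}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item[(i)] If $p$ divides $|S|$, then $d(S)=0$ and $\nu(\Out(S))\le\nu(S)$.
\item[(ii)] If $p$ does not divide $|S|$, then the Sylow $p$-subgroups of $\Out(S)$ are cyclic.
\item[(iii)] Some non-trivial $\beta\in\Irr(S)$ extends to $\Aut(S)$, and then $\beta\times\dots\times\beta$ extends to $\Aut(S^k)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (iii) is proved in~\cite{BCLP}, and the first claim of (i) in~\cite{GO}. For the rest, we may assume that $p$ divides $|\Out(S)|$. Then $S$ has Lie type, over a field of order $t^f$ with $t$ prime, and $|\Out(S)|_p=(\delta f)_p$, where $\delta$ is the order of the group of diagonal automorphisms. If $p\mid\delta$, then $S=\PSL_n^\epsilon(t^f)$ with $p\mid(n,t^f-\epsilon)$. This gives (ii), as field automorphisms form a cyclic group.

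In (i), if $t=p$ then $|S|_p\ge p^f>f$. So let $t\neq p$. Whenever $p$ divides a number $t^{if}\pm1$, so does $f_p$, by Fermat's little theorem and lifting the exponent. The order formula for $S$ now gives $|S|_p\ge f_p$ if $p\nmid\delta$. If $p\mid\delta$ then $n\ge5$, and $|S|_p\ge(t^f-\epsilon)_p^{\,n-2}\ge\delta_pf_p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We show by induction on $|G|$ that if $O_p(G)=1$ then $d(G)\le\kappa\nu(G)$, with strict inequality when $\nu(G)>0$. The result then follows, since $(2p-1)d(G)$ and $pn$ are integers. Assume that $\nu(G)>0$, and let $M$ be a minimal normal subgroup of $G$.

\smallskip
Suppose first that $M$ is abelian, so is a $p'$-group. By Lemma~\ref{lem:blocks}(iii), $d(G)\le d(G/M)$, so we may assume that $O_p(G/M)=QM/M$ for a non-trivial $p$-group $Q$. Let $X=N_G(Q)$. Then $G=MX$ by the Frattini argument, and $M\cap X=C_M(Q)$ is normal in $G$. It is not $M$, as $O_p(G)=1$, so $G=M\rtimes X$. The kernel $C$ of $X$ on $\Irr(M)$ is normal in $G$, so $O_p(C)=1$ and $O_p(X/C)\neq1$. By Theorem~\ref{thm:orbit} and Lemma~\ref{lem:lift}, $X$ has a good pair $(\lambda,Y)$ on $\Irr(M)$. The linear character $\lambda$ extends to $M\rtimes X_\lambda$, so Lemma~\ref{lem:blocks} and induction yield
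\[
d(G)\le d(X_\lambda)\le\kappa\nu(Y)+\nu(X_\lambda:Y)=\kappa\nu(G)+\frac{p-1}{2p-1}\,\nu(X:Y)-\nu(X:X_\lambda)<\kappa\nu(G).
\]

From now on $M=S_1\times\dots\times S_k$, with each $S_j$ isomorphic to a non-abelian simple group $S$. Suppose that $p$ divides $|S|$. Let $C=C_G(M)$ and $\tau=\nu(G:MC)$. Since $G/MC\le\Out(S)\wr\Sn_k$, Lemma~\ref{lem:simple}(i) gives
\[
(p-1)\tau\le(p-1)k\nu(S)+k-1<p\,\nu(M),
\]
that is, $\tau<\kappa(\nu(M)+\tau)$. As $d(M)=0$ and $O_p(C)=1$, we obtain $d(G)\le d(M\times C)+\tau\le\kappa\nu(C)+\tau<\kappa\nu(G)$.

\smallskip
It remains to consider $p\nmid|S|$, where we once more use an irredundant set of factors. Let $K$ be the kernel of the action of $G$ on $\{S_1,\dots,S_k\}$, and let $Q=O_p(K/M)$. Since $O_p(C_G(M))=1$, the group $Q$ embeds in $\prod_j\Out(S_j)$. Choose a minimal set of factors, say $S_1,\dots,S_l$ with $l\ge0$, such that $Q$ embeds in $\prod_{j\le l}\Out(S_j)$. By minimality, $\nu(Q)\ge l$. Let
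\[
M_1=S_1\times\dots\times S_l,\qquad M_2=S_{l+1}\times\dots\times S_k,\qquad C=C_G(M_1).
\]

The group $C/M_2$ permutes $I=\{l+1,\dots,k\}$, and we form $G^*=\F_2^I\rtimes C/M_2$. Then $|G^*|<|G|$ and $\nu(G^*)=\nu(C)$. Moreover $O_p(G^*)=O_p((C\cap K)/M_2)$, and this embeds in $Q$ as a subgroup that is trivial on $S_1,\dots,S_l$. So $O_p(G^*)=1$, and the inductive hypothesis applies to $G^*$.

The linear characters of $\F_2^I$ correspond to the subsets of $I$, so by Lemma~\ref{lem:blocks}(iii) there is a subset $\Sigma$ with $d(G^*)=d(C_\Sigma/M_2)$, where $C_\Sigma$ is its stabiliser. Let $\theta_2\in\Irr(M_2)$ have component $\beta$, as in Lemma~\ref{lem:simple}(iii), on the factors in $\Sigma$, and trivial component on the others. The stabiliser of $\theta_2$ in $C$ is $C_\Sigma$, and $\theta_2$ extends to it. Hence $C$ has a block $b$ over $\theta_2$ of defect $d(G^*)$. If $l=0$ then $C=G$ and we are done, so assume that $l\ge1$.

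For $j\le l$, let $L_j$ be the image of $N_G(S_j)$ in $\Out(S_j)$. The image of $Q$ is a non-trivial normal $p$-subgroup of $L_j$, so by Lemma~\ref{lem:simple}(ii) the group $L_j$ has a unique subgroup of order $p$. A non-trivial coprime automorphism moves some conjugacy class, and so by Brauer's permutation lemma moves some irreducible character. We may therefore choose $\alpha_j\in\Irr(S_j)$ whose stabiliser in $L_j$ is a $p'$-group. Let $\theta_1=\alpha_1\times\dots\times\alpha_l$ and $\theta=\theta_1\times\theta_2$, and let $H$ be the stabiliser of $\theta_1$ in $N_G(M_1)$. The $\alpha_j$ are not invariant under $\Aut(S_j)$, whereas the components of $\theta_2$ are, so $G_\theta\le H$.

Let $J=\bigcap_{j\le l}N_G(S_j)$ and $\tau=\nu(N_G(M_1):J)$. Then $(p-1)\tau\le l-1$, so $\tau<\kappa(l+\tau)$. By the choice of the $\alpha_j$, the group $(H\cap J)/C$ has order prime to $p$, so $\nu(H:C)\le\tau$. A block of $H$ that covers the block $\theta_1\otimes b$ of $M_1\times C$ lies over $\theta$, and has defect at most $d(G^*)+\tau$. Finally, $\nu(J:C)\ge\nu(Q)\ge l$, so Lemma~\ref{lem:blocks}(iii) gives
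\[
d(G)\le\kappa\nu(C)+\tau<\kappa(\nu(C)+l+\tau)\le\kappa\nu(G).\qedhere
\]
\end{proof}

We finish by constructing the extremal groups. The group $L$ below is a familiar kind of soluble group with no block of defect zero. The point is that in $L\wr\Sn_k$ almost all of the $p$-part of the top group is forced into every defect group.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Choose a prime $t\equiv1+p\pmod{p^2}$, and let $F=\F_{t^p}$, so that $|F^*|_p=p^2$. Let $A$ be the group of $p$th powers in $F^*$, let $H\le\GamL_1(t^p)$ be generated by $A$ and the map $y\mapsto y^t$, and let $L=F\rtimes H$. Then $\nu(L)=2$.

We first check that $d(L)>0$. Since $O_p(H)\ne1$, no character of $L/F$ has defect zero. Each non-trivial linear character of $F$ has the form $y\mapsto\zeta^{\Tr(ay)}$, with $a\in F^*$ and $\zeta$ a primitive $t$th root of unity. It is fixed by the map $y\mapsto a^{t-1}y^t$, which lies in $H$ because $p$ divides $t-1$. Its stabiliser in $H$ meets $A$ trivially, so has order $p$. Hence the characters of $L$ above it have degree $|H|/p$, and do not have defect zero.

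Now let $G_k=L\wr\Sn_k$. Then $O_p(G_k)=1$, as $F^k$ is a self-centralising normal $p'$-subgroup, and
\[
n_k:=\nu(G_k)=2k+\nu(\Sn_k)\le\frac{(2p-1)k}{p-1}.
\]
Suppose that $L$ has $s$ blocks. Consider a block $b=b_1\otimes\dots\otimes b_k$ of $L^k$, in which these occur with multiplicities $k_1,\dots,k_s$. Its defect group $D_1\times\dots\times D_k$ has every $D_i\ne1$, so has centraliser contained in $L^k$. Its stabiliser induces $\Sn_{k_1}\times\dots\times\Sn_{k_s}$ on the factors. By Lemma~\ref{lem:blocks}(ii) and Legendre's formula, the block of $G_k$ covering $b$ has defect at least
\[
k+\sum_{i=1}^s\nu(\Sn_{k_i})\ge k+\frac{k}{p-1}-s(\log_pk+1)\ge\kappa n_k-s(\log_pk+1).
\]
Every block of $G_k$ covers some such $b$, so this is a lower bound for $d(G_k)$.

Given $n\ge2$, let $k$ be maximal subject to $n_k\le n$, so that $n-n_k<2+\log_p(k+1)$. Let $G$ be the direct product of $G_k$ with $n-n_k$ copies of $\PSL_2(p)$. Then $O_p(G)=1$, $\nu(G)=n$ and $d(G)=d(G_k)$. Since $s$ depends only on $p$, the result follows.
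\end{proof}

\end{document}
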